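\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short solution of Logan's problem]
{A short solution of Logan's problem for Jacobi transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gorbachev, Ivanov, and Tikhonov that
solves the generalized Logan problem for the Jacobi transform. The proof covers
all parameters $\alpha\ge\beta\ge-1/2$ and any number of vanishing moments, and
it includes the uniqueness and positive definiteness of the extremizer.

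Positive definiteness follows from Rolle's theorem, without Chebyshev systems
or determinants. The Gauss quadrature formula for entire functions is replaced
by an inequality with finitely many nodes, which we deduce from Parseval's
identity. Liouville's theorem then gives the lower bound and the uniqueness at
the same time.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the generalized Logan problem. It asks how early the
last sign change of a bandlimited function can occur when several moments of the
function vanish and its transform is nonnegative near the origin. For the Jacobi
transform, which includes the spherical transform on hyperbolic spaces, the
problem was solved by Gorbachev, Ivanov, and Tikhonov \cite{GIT24}. Our aim is
to derive their theorem directly from the classical properties of Jacobi
functions.

\subsection*{Historical background}
The problem depends on an integer $m\ge1$, the number of vanishing moments being
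$m-1$. Logan \cite{Lo83} treated the cosine transform with $m=1,2$. These two
cases were studied for Sturm--Liouville transforms in \cite{GI17,GIOS18}, and a
version of the case $m=1$ for de Branges spaces is solved in \cite{CIR24}.
Arbitrary $m$ was handled in \cite{GIT20} for the Fourier, Hankel, and Dunkl
transforms, and in \cite{GIT24} for the Jacobi transform. See \cite{GI23} for
related problems.

For general $m$, the main difficulty is to show that the kernel of the transform
stays positive definite after its first $m$ zeros are divided out. For
orthogonal polynomials this is a theorem of Cohn and Kumar
\cite[Theorem~3.1]{CK07}. Cohn and de Courcy-Ireland
\cite[Proposition~3.1]{CC18} passed from it to Bessel functions by taking a
limit. The direct proofs in \cite{GIT20,GIT24}, like their discrete counterpart
in \cite{GIT25}, go through Chebyshev systems of eigenfunctions.

\subsection*{$m$-Logan problem for the Jacobi transform}
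We keep the notation of \cite{GIT24}. Let $\R_+=[0,\infty)$,
$\alpha\ge\beta\ge-1/2$, $\rho=\alpha+\beta+1$, and
\[
\Delta(t)=2^{2\rho}(\sinh t)^{2\alpha+1}(\cosh t)^{2\beta+1},\quad
d\mu(t)=\Delta(t)\,dt.
\]
The Jacobi function $\varphi_\lambda(t)$ is the even analytic function of
$t\in\R$ determined by
\begin{equation}\label{ode}
(\Delta\varphi_\lambda')'+(\lambda^2+\rho^2)\Delta\varphi_\lambda=0\quad(t>0),
\qquad \varphi_\lambda(0)=1,\quad \varphi_\lambda'(0)=0.
\end{equation}
The corresponding spectral measure on $\R_+$ is
\[
d\sigma(\lambda)=s(\lambda)\,d\lambda,\quad
s(\lambda)=\frac1{2\pi}
\Bigl|\frac{2^{\rho-i\lambda}\Gamma(\alpha+1)\Gamma(i\lambda)}
{\Gamma((\rho+i\lambda)/2)\Gamma((\rho+i\lambda)/2-\beta)}\Bigr|^{-2}.
\]

For $m\in\mathbb{N}$ and $\tau>0$, the class $\mathcal{L}_m(\tau,\R_+)$ consists
of the functions $f$ with the following two properties.

\smallbreak
(1) There is a nonzero finite real measure $\nu$ on $[0,2\tau]$, nonnegative in
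a neighborhood of the origin, such that
\begin{equation}\label{repr}
f(\lambda)=\int_0^{2\tau}\varphi_\lambda(t)\,d\nu(t).
\end{equation}

(2) If $m\ge2$, then $\lambda^{2m-4}f\in L^1(d\sigma)$ and
\begin{equation}\label{orth}
\int_0^\infty\lambda^{2k}f(\lambda)\,d\sigma(\lambda)=0,\quad k=0,\dots,m-2.
\end{equation}

\smallbreak
With the convention $\sup\varnothing=0$, put
\[
\Lambda_m(f)=\sup\,\{\lambda>0\colon(-1)^{m-1}f(\lambda)>0\}.
\]

\begin{prob}
Compute
$L_m(\tau,\R_+)=\inf\,\{\Lambda_m(f)\colon f\in\mathcal{L}_m(\tau,\R_+)\}$
and describe the extremizers.
\end{prob}

\subsection*{The main result}
Write $\lambda_1(t)<\lambda_2(t)<\cdots$ for the positive zeros of
$\lambda\mapsto\varphi_\lambda(t)$, and let
\[
F_m(\lambda)=\frac{\varphi_\lambda(\tau)}
{\prod_{k=1}^m(1-\lambda^2/\lambda_k^2(\tau))},\quad
f_m(\lambda)=\varphi_\lambda(\tau)F_m(\lambda).
\]

\begin{thm}[{\cite[Theorem~1.2]{GIT24}}]\label{thm-main}
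For all $m\in\mathbb{N}$ and $\tau>0$,
\[
L_m(\tau,\R_+)=\lambda_m(\tau),
\]
and the extremizers are exactly the functions $cf_m$, $c>0$. The function $f_m$
is positive definite with respect to the inverse Jacobi transform and satisfies
\begin{equation}\label{orth-fm}
\int_0^\infty\lambda^{2k}f_m(\lambda)\,d\sigma(\lambda)=0,\quad k=0,\dots,m-1.
\end{equation}
\end{thm}

\begin{rem}
Our proof is simpler than that of \cite{GIT24} in three places.

(1) In \cite{GIT24}, positive definiteness is obtained from Sturm's theorem on
linear combinations of eigenfunctions, two Chebyshev systems, recurrences for
higher derivatives, and a limit of determinants with coalescing nodes. We apply
powers of the Jacobi operator to a single function and count zeros. This
iteration is the device by which Sturm and Liouville proved Sturm's theorem; see
\cite{BH20}. The additional observation is that, for our function, each of the
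first $m-1$ steps creates a new zero.

(2) The lower bound in \cite{GIT24} depends on the Gauss quadrature theorem of
\cite{GI15}. We need only an inequality, Lemma~\ref{lem-quad}, and prove it in a
few lines. The underlying principle is classical in inverse spectral theory: the
operator on $[0,t]$ determines the cosine transform of the spectral measure on
$[0,2t)$; cf.\ \cite{Ma86}. Quadratures related to Parseval's identity are also
used in \cite{CIR24}.

(3) The auxiliary entire weight and Akhiezer's theorem, which \cite{GIT24}
applies separately for the lower bound and for uniqueness, are replaced by
Liouville's theorem (Lemma~\ref{lem-zero}).

We retain from \cite{GIT20,GIT24} the formula for the inverse transform of
$F_m$, the use of translation to pass from $F_m$ to $f_m$, and the idea of
multiplying $f$ by a polynomial that vanishes at the first nodes.
Lemma~\ref{lem-logan} also comes from these papers, and its method from Logan
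\cite{Lo83}. We give a shorter proof of it that treats all $m$ at once.
\end{rem}

\subsection*{Structure of the paper}
Section~\ref{sec-JH} lists the classical facts that we use and proves two lemmas
on entire functions. In Section~\ref{sec-pos} we show that $F_m$ is the Jacobi
transform of a nonnegative function. Theorem~\ref{thm-main} is proved in
Section~\ref{sec-proof}.

\section{Elements of Jacobi harmonic analysis}\label{sec-JH}

The facts (F1)--(F6) below are the only results on Jacobi functions that we
quote.

\subsection*{Properties of the Jacobi functions}
Let $t>0$.

\smallbreak
(F1) \emph{Mehler's representation} \cite{Ko75,Ko84}. The function
$\lambda\mapsto\varphi_\lambda(t)$ is the cosine transform of a nonnegative
measure on $[0,t]$ of mass $\varphi_0(t)\in(0,1]$. Hence, for every finite real
measure $\nu$ on $[0,a]$,
\[
\int_0^a\varphi_\lambda(t)\,d\nu(t)=\int_0^a\cos\lambda x\,d\tilde\nu(x),
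\]
where the measure $\tilde\nu$ is finite and real, and is nonnegative if $\nu$
is. In particular, this function of $\lambda$ is even, entire, and
$O(e^{a|\Im\lambda|})$.

\smallbreak
(F2) \emph{Zeros} \cite[Ch.~I]{LS91}, \cite{GI15}. The entire function
$\lambda\mapsto\varphi_\lambda(t)$ vanishes only at $\pm\lambda_k(t)$,
$k\in\mathbb{N}$. These zeros are simple and depend continuously on $t$. The
eigenfunction $\varphi_{\lambda_k(t)}$ has exactly $k$ zeros in $[0,t]$, all
simple, the last one being $t$.

\smallbreak
(F3) \emph{Asymptotics} \cite[\S\,2.3.2]{Er53}, \cite{GI15}. Let
$\theta=\pi(2\alpha+1)/4$. There is $C_t>0$ such that, for $\Re\lambda\ge0$ and
$|\lambda|\to\infty$,
\[
\varphi_\lambda(t)=C_t\lambda^{-\alpha-1/2}
\bigl(\cos(\lambda t-\theta)+O(|\lambda|^{-1}e^{t|\Im\lambda|})\bigr).
\]
By Stirling's formula, $s(\lambda)\lambda^{-2\alpha-1}$ has a finite positive
limit at $+\infty$. Consequently,
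\begin{equation}\label{int}
\int_0^\infty\varphi_\lambda^2(t)\,d\sigma(\lambda)=\infty,\quad
\int_0^\infty\frac{\varphi_\lambda^2(t)}{1+\lambda^2}\,d\sigma(\lambda)<\infty.
\end{equation}

\subsection*{Jacobi transforms, translation, and positive definiteness}
The Jacobi transform is
$\J g(\lambda)=\int_0^\infty g(t)\varphi_\lambda(t)\,d\mu(t)$. We write $C_c$
for the space of continuous functions on $\R_+$ with compact support.

\smallbreak
(F4) \emph{Plancherel's theorem and inversion} \cite{FJ72,Ko84}. The map $\J$
extends to an isometry of $L^2(d\mu)$ onto $L^2(d\sigma)$. If $g\in C_c$ and
$\J g\in L^1(d\sigma)$, then
\[
g(t)=\int_0^\infty\J g(\lambda)\varphi_\lambda(t)\,d\sigma(\lambda),\quad t\ge0.
\]

(F5) \emph{The Paley--Wiener theorem} \cite{FJ72,Ko75}. The map $\J$ takes the
even $C^\infty$ functions supported in $[-a,a]$ onto the space $PW_a$ of even
entire functions that are $O((1+|\lambda|)^{-N}e^{a|\Im\lambda|})$ for every
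$N$.

\smallbreak
(F6) \emph{Generalized translation} \cite{FK73}. Let $g\in C_c$ be supported in
$[0,a]$. Its translate $T^tg(x)$ is continuous in $(t,x)\in\R_+^2$, vanishes for
$x>a+t$, and is nonnegative if $g$ is. Also,
\[
T^tg(0)=g(t),\quad \J(T^tg)(\lambda)=\varphi_\lambda(t)\J g(\lambda).
\]

\smallbreak
If $f$ is given by \eqref{repr}, then (F4) and Fubini's theorem yield
\begin{equation}\label{dual}
\int_0^\infty f\,\J g\,d\sigma=\int_0^{2\tau}g\,d\nu\quad
\text{for $g\in C_c$ with $\J g\in L^1(d\sigma)$}.
\end{equation}
By (F5), this applies to every even smooth $g$ with compact support. Thus
$\nu\ne0$ implies $f\not\equiv0$.

Positive definiteness of $f$ with respect to the inverse Jacobi transform means
that all matrices $(S^{\eta_i}f(\eta_j))_{i,j=1}^N$, $\eta_i\in\R_+$, are
positive semidefinite, where
$S^\eta f(\lambda)=\int_0^\infty\varphi_\eta\varphi_\lambda\,\J^{-1}f\,d\mu$.
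It holds whenever $f=\J g$ with $0\le g\in C_c$, because then
\begin{equation}\label{pd}
\sum_{i,j}c_i\overline{c_j}\,S^{\eta_i}f(\eta_j)
=\int_0^\infty\Bigl|\sum_ic_i\varphi_{\eta_i}\Bigr|^2g\,d\mu\ge0.
\end{equation}

We use one family of mollifiers throughout. For $\varepsilon>0$, take an even
smooth function $b_\varepsilon\ge0$ supported in $[-\varepsilon,\varepsilon]$
with $\J b_\varepsilon(0)=1$, and put
$w_\varepsilon=\J b_\varepsilon\in PW_\varepsilon$. By (F6), the function
$B_\varepsilon(x)=\int_0^\infty T^tb_\varepsilon(x)\,b_\varepsilon(t)\,d\mu(t)$
is continuous, nonnegative, and supported in $[0,2\varepsilon]$. By (F6) and
(F1),
\begin{equation}\label{moll}
w_\varepsilon^2(\lambda)=\J B_\varepsilon(\lambda)
=\int_0^{2\varepsilon}\cos\lambda x\,d\kappa_\varepsilon(x)
\end{equation}
with a probability measure $\kappa_\varepsilon$. So on $\R$ we have
$0\le w_\varepsilon^2\le1$, and $w_\varepsilon^2\to1$ locally uniformly as
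$\varepsilon\to0$. Since $w_\varepsilon$ decays at infinity,
$\kappa_\varepsilon$ is not concentrated at the origin.

\subsection*{Two lemmas on entire functions}

\begin{lem}\label{lem-zero}
Let $t>0$, and let $h\in L^1(d\sigma)$ be an even entire function that is
$O((1+|\lambda|)^Ne^{2t|\Im\lambda|})$ for some $N$. If
$h(\lambda_k(t))=h'(\lambda_k(t))=0$ for all $k$, then $h\equiv0$.
\end{lem}

\begin{proof}
By (F2), $q(\lambda)=h(\lambda)/\varphi_\lambda^2(t)$ is even and entire. Write
$\lambda=x+iy$ and consider the squares $\max(|x|,|y|)=(\pi l+\theta)/t$ with
large $l\in\mathbb{N}$. On their right halves,
\[
|\cos(\lambda t-\theta)|^2=\cos^2(xt-\theta)+\sinh^2yt\ge e^{2t|y|}/8.
\]
By (F3) and evenness, $q(\lambda)=O(|\lambda|^{N+2\alpha+1})$ on these squares.
By Cauchy's estimates, $q$ is a polynomial. Since $h\in L^1(d\sigma)$, the first
relation in \eqref{int} forces $q\equiv0$.
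\end{proof}

The eigenfunctions $\varphi_{\lambda_k(t)}$ are orthogonal in $L^2([0,t],d\mu)$
by \eqref{ode}. They are also complete: if $g$ is orthogonal to all of them,
then Lemma~\ref{lem-zero} applies to $h=(\J g)^2$, and so $g=0$. Set
\[
\gamma_k(t)=\Bigl(\int_0^t\varphi_{\lambda_k(t)}^2\,d\mu\Bigr)^{-1}>0,\quad
\sigma_t=\sum_{k=1}^\infty\gamma_k(t)\,\delta_{\lambda_k(t)}.
\]
By (F2), $\gamma_k(t)$ is continuous in $t$. If $U,V\in PW_t$, then $U=\J u$ and
$V=\J v$ with $u,v$ vanishing beyond $t$. Plancherel's theorem on $\R_+$ and
Parseval's identity on $[0,t]$ give
\begin{equation}\label{pars}
\int_0^\infty UV\,d\sigma=\int_0^tuv\,d\mu=\int_0^\infty UV\,d\sigma_t,
\end{equation}
where all integrals converge absolutely.

\begin{lem}\label{lem-quad}
Let $f$ have the form \eqref{repr} with any finite real measure $\nu$, and let
$P$ be a real polynomial. Suppose that $h(\lambda)=P(\lambda^2)f(\lambda)$
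belongs to $L^1(d\sigma)$ and that $h\le0$ on $[\lambda_N(\tau),\infty)$. Then
\[
\int_0^\infty h\,d\sigma\le\sum_{k=1}^N\gamma_k(\tau)h(\lambda_k(\tau)).
\]
\end{lem}

\begin{proof}
Let $t=\tau+\varepsilon$ and
$d\omega=P(\lambda^2)w_\varepsilon^2(\lambda)\,d(\sigma-\sigma_t)$. For
$0\le x\le\tau$, apply \eqref{pars} to $V=w_\varepsilon(\lambda)\cos\lambda x$
and $U=P(\lambda^2)V$. This gives $\int\cos^2\lambda x\,d\omega(\lambda)=0$. The
case $x=0$ shows that $\omega$ is a finite measure of total mass zero. Since
$\cos2\lambda x=2\cos^2\lambda x-1$, we get
\[
\int_0^\infty\cos\lambda x\,d\omega(\lambda)=0,\quad 0\le x\le2\tau.
\]
By (F1) and Fubini's theorem, $\int f\,d\omega=0$. For small $\varepsilon$ we
have $\lambda_{N+1}(t)>\lambda_N(\tau)$, and therefore
\[
\int_0^\infty hw_\varepsilon^2\,d\sigma
=\int_0^\infty hw_\varepsilon^2\,d\sigma_t
\le\sum_{k=1}^N\gamma_k(t)h(\lambda_k(t))w_\varepsilon^2(\lambda_k(t)).
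\]
Now let $\varepsilon\to0$, using dominated convergence on the left and
continuity on the right.
\end{proof}

\section{Positive definiteness of $F_m$}\label{sec-pos}

From now on, $\lambda_k=\lambda_k(\tau)$ and $\gamma_k=\gamma_k(\tau)$. Let
$\chi$ be the indicator of $[0,\tau]$, and put
\[
\xi_k=\lambda_k^2+\rho^2,\quad
u_k(t)=-\frac{\varphi_{\lambda_k}(t)}{\Delta(\tau)\varphi_{\lambda_k}'(\tau)}.
\]
Thus $0<\xi_1<\xi_2<\cdots$, $u_k'(0)=u_k(\tau)=0$, and
$u_k'(\tau)=-1/\Delta(\tau)$ for every $k$. By \eqref{ode},
\[
\bigl(\Delta(u_k\varphi_\lambda'-u_k'\varphi_\lambda)\bigr)'
=(\lambda_k^2-\lambda^2)\Delta u_k\varphi_\lambda.
\]
Integrating over $[0,\tau]$, we obtain
\begin{equation}\label{green}
\J(\chi u_k)(\lambda)=\frac{\varphi_\lambda(\tau)}{\lambda_k^2-\lambda^2}.
\end{equation}

Next, consider the partial fraction decomposition
\begin{equation}\label{frac}
\prod_{k=1}^m\Bigl(1-\frac{\lambda^2}{\lambda_k^2}\Bigr)^{-1}
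=\sum_{k=1}^m\frac{A_k}{\lambda_k^2-\lambda^2},\quad
A_k=\lambda_k^2\prod_{\substack{1\le i\le m\\ i\ne k}}
\Bigl(1-\frac{\lambda_k^2}{\lambda_i^2}\Bigr)^{-1}.
\end{equation}
As $\xi=\lambda^2+\rho^2\to\infty$, the left-hand side has exact order
$\xi^{-m}$. Expanding $\sum_kA_k/(\xi_k-\xi)$ in powers of $1/\xi$, we find
\begin{equation}\label{sums}
\sum_{k=1}^mA_k\xi_k^j=0\quad(0\le j\le m-2),\qquad
\sum_{k=1}^mA_k\xi_k^{m-1}\ne0.
\end{equation}

\begin{thm}\label{thm-pos}
The function $G_m=\chi\sum_{k=1}^mA_ku_k$ belongs to $C_c$, satisfies
$\J G_m=F_m$, and is positive and strictly decreasing on $[0,\tau)$.
\end{thm}

\begin{proof}
The first two claims follow from $u_k(\tau)=0$, \eqref{green}, and \eqref{frac}.
For $j\ge0$, let
\[
p_j=\sum_{k=1}^mA_k\xi_k^ju_k,\quad\text{so that}\quad
(\Delta p_j')'=-\Delta p_{j+1},\quad p_j'(0)=p_j(\tau)=0.
\]
By \eqref{sums}, we also have $p_j'(\tau)=0$ for $j\le m-2$. Both $A_k$ and
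$u_k(0)$ have sign $(-1)^{k-1}$, the latter by (F2). Hence $p_0(0)>0=p_0(\tau)$,
and it suffices to show that $p_0'$ has no zeros in $(0,\tau)$.

Suppose that $p_j'$ has at least $N$ distinct zeros in $(0,\tau)$. Since
$\Delta p_j'$ also vanishes at $0$, Rolle's theorem gives $N$ zeros of $p_{j+1}$
in $(0,\tau)$. Since $p_{j+1}$ also vanishes at $\tau$, it then gives $N$ zeros
of $p_{j+1}'$ in $(0,\tau)$. If $j\le m-2$, then $\Delta p_j'$ has the further
zero $\tau$, and both conclusions hold with $N+1$ in place of $N$.

Thus, if $p_0'$ had a zero in $(0,\tau)$, every $p_j$ with $j\ge m$ would have
at least $m$ zeros in $(0,\tau)$, and hence at least $m+1$ zeros in $[0,\tau]$.
However,
\[
\frac{p_j}{A_m\xi_m^j}\to u_m\quad\text{in $C^1[0,\tau]$ as $j\to\infty$},
\]
and $u_m$ has exactly $m$ zeros in $[0,\tau]$, all simple. For large $j$, the
function $p_j$ is therefore strictly monotone in a fixed neighborhood of each of
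these $m$ points and has no zeros in the rest of $[0,\tau]$. So it has at most
$m$ zeros in $[0,\tau]$, a contradiction.
\end{proof}

\begin{rem}
The multiplicity stated in \cite[Remark~1.3]{GIT24} follows as well. Passing
from $p_j$ to $p_{j+1}$ lowers the order of a multiple zero at $\tau$ by two. By
\eqref{sums}, this zero is multiple for $j\le m-2$ and simple for $j=m-1$. Hence
$p_0$, which equals $G_m$ on $[0,\tau]$, vanishes at $\tau$ to order exactly
$2m-1$.
\end{rem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Put $n=m-1$. The sign condition on $\nu$ is used only in the following lemma.

\begin{lem}\label{lem-logan}
If $f\in\mathcal{L}_m(\tau,\R_+)$ and $\Lambda=\Lambda_m(f)<\infty$, then
\[
\lambda^{2n}f\in L^1(d\sigma)\quad\text{and}\quad
(-1)^n\int_0^\infty\lambda^{2n}f\,d\sigma\ge0.
\]
\end{lem}

\begin{proof}
With $\kappa_\varepsilon$ from \eqref{moll}, let
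$M_\varepsilon=\int x^{2n}\,d\kappa_\varepsilon(x)>0$ and
\[
R_n(y)=(-1)^n(2n)!\Bigl(\cos y-\sum_{k=0}^{n-1}\frac{(-1)^ky^{2k}}{(2k)!}\Bigr),
\quad
r_\varepsilon(\lambda)=\frac1{M_\varepsilon}
\int_0^{2\varepsilon}R_n(\lambda x)\,d\kappa_\varepsilon(x).
\]
Then $r_\varepsilon\ge0$. Indeed, $r_\varepsilon=w_\varepsilon^2$ for $n=0$,
while for $n\ge1$ repeated integration of $1-\cos y\ge0$ gives $R_n\ge0$. By
Taylor's formula, $|R_n(y)-y^{2n}|\le y^{2n+2}$, whence
\begin{equation}\label{approx}
|r_\varepsilon(\lambda)-\lambda^{2n}|\le4\varepsilon^2\lambda^{2n+2}.
\end{equation}

The function $(-1)^nr_\varepsilon$ differs from
$(2n)!\,M_\varepsilon^{-1}w_\varepsilon^2$ by a linear combination of the powers
$\lambda^{2k}$, $0\le k<n$. So \eqref{orth}, \eqref{moll}, and \eqref{dual}
give, for small $\varepsilon$,
\[
(-1)^n\int_0^\infty r_\varepsilon f\,d\sigma
=\frac{(2n)!}{M_\varepsilon}\int_0^{2\varepsilon}B_\varepsilon\,d\nu\ge0,
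\]
with absolute convergence on the left. Since $(-1)^nf=-|f|$ on
$[\Lambda,\infty)$, this means that
\[
\int_\Lambda^\infty r_\varepsilon|f|\,d\sigma
\le(-1)^n\int_0^\Lambda r_\varepsilon f\,d\sigma.
\]
By \eqref{approx} and Fatou's lemma, the same inequality holds with
$\lambda^{2n}$ in place of $r_\varepsilon$. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first record some properties of $f_m$. Its zero $\lambda_k$ is simple for
$k\le m$ and double for $k>m$. The sign of its denominator shows that
$\Lambda_m(f_m)=\lambda_m$ and $\Lambda_m(-f_m)=\infty$. Finally,
$\lambda^{2n}f_m\in L^1(d\sigma)$ by \eqref{int}, and
$f_m(\lambda)=O(e^{2\tau|\Im\lambda|})$ by (F1).

\subsection*{Lower bound and uniqueness}
Let $f\in\mathcal{L}_m(\tau,\R_+)$ and $\Lambda_m(f)\le\lambda_m$, so that
$(-1)^nf\le0$ on $[\lambda_m,\infty)$. We show that $f=cf_m$ with $c>0$.

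Let $P$ be any real monic polynomial of degree $n$. By Lemma~\ref{lem-logan},
\eqref{orth}, and Lemma~\ref{lem-quad} applied to $(-1)^nf$, for all large $N$
we have
\begin{equation}\label{key}
0\le(-1)^n\int_0^\infty P(\lambda^2)f(\lambda)\,d\sigma(\lambda)
\le\sum_{k=1}^N\gamma_kP(\lambda_k^2)(-1)^nf(\lambda_k).
\end{equation}
First take $P=Q$, where $Q(z)=\prod_{k=1}^{n}(z-\lambda_k^2)$. The terms with
$k<m$ vanish and the others are nonpositive. Hence $f(\lambda_k)=0$ for all
$k\ge m$. For $k>m$ we also get $f'(\lambda_k)=0$, since $f$ does not change
sign at $\lambda_k$.

Now only the terms with $k\le n$ remain in \eqref{key}, whatever $P$ is. A monic
polynomial of degree $n$ can take arbitrary real values at the $n$ points
$\lambda_1^2,\dots,\lambda_n^2$. Therefore $f(\lambda_k)=0$ for $k\le n$ as
well.

Put $c=f'(\lambda_m)/f_m'(\lambda_m)$. The function
\[
h(\lambda)=Q(\lambda^2)\bigl(f(\lambda)-cf_m(\lambda)\bigr)
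\]
vanishes at least to second order at every $\lambda_k$. It belongs to
$L^1(d\sigma)$ by Lemma~\ref{lem-logan}, and it is
$O((1+|\lambda|)^{2n}e^{2\tau|\Im\lambda|})$ by (F1). Lemma~\ref{lem-zero} gives
$f=cf_m$. Here $c>0$, because $f\not\equiv0$ and $\Lambda_m(f)<\infty$.

Thus $\Lambda_m(f)\ge\lambda_m$ for every $f\in\mathcal{L}_m(\tau,\R_+)$, and
equality is possible only for positive multiples of $f_m$.

\subsection*{Extremality and positive definiteness of $f_m$}
By Theorem~\ref{thm-pos} and (F6), the function $g_m=T^\tau G_m$ is continuous,
nonnegative, and supported in $[0,2\tau]$, and $\J g_m=f_m$. So $f_m$ has the
form \eqref{repr} with $d\nu=g_m\,d\mu\ge0$, and it is positive definite by
\eqref{pd}.

By \eqref{green} and (F6), $\varphi_\lambda^2(\tau)/(\lambda_i^2-\lambda^2)$ is
the Jacobi transform of $T^\tau(\chi u_i)\in C_c$. It lies in $L^1(d\sigma)$ by
\eqref{int}, so the inversion formula at the origin gives
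\[
\int_0^\infty\frac{\varphi_\lambda^2(\tau)}{\lambda_i^2-\lambda^2}\,
d\sigma(\lambda)=T^\tau(\chi u_i)(0)=u_i(\tau)=0,\quad i=1,\dots,m.
\]
For $0\le k\le m-1$, partial fractions express $\lambda^{2k}f_m$ as a linear
combination of these $m$ integrands. This proves \eqref{orth-fm}. In particular,
$f_m\in\mathcal{L}_m(\tau,\R_+)$. Since $\Lambda_m(f_m)=\lambda_m$, the theorem
follows.
\end{proof}

\end{document}
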